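\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\g}{\mathfrak g}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\oG}{\overline\Gamma}
\newcommand{\sH}{\mathsf H}
\newcommand{\ldb}{\{\!\!\{}
\newcommand{\rdb}{\}\!\!\}}
\newcommand{\dPVH}{\operatorname{dP_vH}}
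\newcommand{\PVH}{\operatorname{P_vH}}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\coH}{H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[dPVA cohomology via isotropy algebras]{Double Poisson vertex algebra cohomology\\ via isotropy algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fairon and Valeri defined the cohomology of double Poisson vertex algebras, mapped it to the cohomology of the representation algebras, and computed it for the constant brackets $K\lambda^M$.
Our first main result computes this cohomology for every bracket on noncommutative differential polynomials that is non-degenerate with respect to a system of positive weights. The coefficients may be nonlinear and the order is arbitrary. The answer is given by the cyclic cohomology of an explicit finite-dimensional algebra with a derivation.
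Our second main result is that, for these brackets, the map to the cohomology of the $N$-th representation algebra is injective in all degrees $n<N$.

As applications, we obtain a closed dimension formula for all constant brackets with nonzero determinant, and we determine the cohomology of the affine and Adler--Gelfand--Dickey double Poisson vertex algebras. The method also applies to Poisson vertex algebras, where it gives the variational cohomology of the classical affine $W$-algebra of any nilpotent element of a simple Lie algebra.
\end{abstract}

\maketitle

\section*{Introduction}

According to Kontsevich and Rosenberg \cite{KR}, a geometric structure on an associative algebra should induce its classical counterpart on all representation schemes. Van den Bergh's double Poisson algebras \cite{VdB} have this property. So do the double Poisson vertex algebras (dPVA) of De Sole, Kac and Valeri \cite{DSKV15}: a dPVA $\cV$ induces a Poisson vertex algebra (PVA) $\cV_N$ for each $N\geq1$. Fairon and Valeri \cite{FV} extended this picture to cohomology. They defined the variational cohomology $\dPVH(\cV)$, which describes Casimir elements, outer derivations and first-order deformations in degrees $0,1,2$, and they constructed trace maps
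\begin{equation}\label{Eq:trace}
\tr:\dPVH^n(\cV)\longrightarrow\PVH^n(\cV_N)
\end{equation}
to the variational PVA cohomology. In this paper we compute both sides of \eqref{Eq:trace} for a large class of brackets, and we show that the map is injective as soon as $N>n$.

\subsection*{The double Poisson vertex case}
Let $\cV=\cR_\ell$ be the algebra of noncommutative differential polynomials in $u_1,\dots,u_\ell$. The cohomology was computed in \cite[Ch.~12]{FV} for
\begin{equation}\label{Eq:FV}
\ldb u_i{}_\lambda u_j\rdb=K_{ji}(1\otimes1)\lambda^M,\qquad \det K\neq0 ,
\end{equation}
and the affine dPVA was left there for future work. The formalism has been developed further since then, see \cite{TZ} and its references, but we know of no computation in all degrees for a non-constant bracket.

Given any dPVA structure on $\cR_\ell$, set all $u_i^{(p)}$ to zero in the brackets of the generators. This leaves a matrix $H^0(\lambda)$ of polynomials. If $\det H^0\neq0$, the formal solutions of $H^0(\partial_t)\xi=0$ form a finite-dimensional space $\fa$. The linear part of the bracket makes $\fa$ an associative algebra, and $D=\partial_t$ is a derivation of it. We call $\fa$ the \emph{isotropy algebra}. For \emph{weighted non-degenerate} brackets (Definition \ref{Def:wnd}), Theorem \ref{Thm:main} gives exact sequences
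\begin{equation}\label{Eq:intro}
0\to\coker\big(D|_{\HC^{n-1}(\fa)}\big)\to\dPVH^n(\cV)\to\ker\big(D|_{\HC^{n}(\fa)}\big)\to0,\qquad n\geq0,
\end{equation}
where $\HC$ is cyclic cohomology and $\HC^{-1}:=\kk$. The hypothesis holds for every dPVA obtained from \eqref{Eq:FV} by adding terms of lower differential order, however nonlinear. It also holds for every bracket that is homogeneous for positive weights and has $\det H^0\neq0$. The brackets \eqref{Eq:FV} are a special case in which $\fa$ has zero product.

For the affine dPVA of an algebra $\cA$ we find $\fa\simeq\cA$. For the Adler--Gelfand--Dickey dPVA of an operator of order $m$ we find $\fa\simeq\Mat_m(\kk)$, so that $\dPVH^n$ is one-dimensional for all $n\geq1$. For constant brackets we obtain a closed dimension formula, which completes and corrects the count in \cite[\S12.2]{FV}.

\subsection*{The Poisson vertex case}
De Sole and Kac \cite{DSK} computed the variational PVA cohomology for quasiconstant operators with invertible leading coefficient. Bakalov, De Sole and Kac \cite{BDSK} treated free fields, affine PVA at nonzero level and the Virasoro PVA. They also proved finite dimensionality for conformal PVA that are finitely and freely generated in positive weights. Arc spaces of symplectic varieties are treated in \cite{BN}.

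Our proof of \eqref{Eq:intro} applies to commutative differential polynomials as well. There $\fa$ is a Lie algebra, and Lie algebra cohomology replaces cyclic cohomology. For the classical affine $W$-algebra of any nilpotent element $f$ of a simple Lie algebra $\g$, we deduce
\[
\PVH^n(\mathcal W(\g,f))\simeq\coH^n(\g;\kk)\oplus\coH^{n+1}(\g;\kk).
\]
The cases $f=0$ and $\g=\mathfrak{sl}_2$ are in \cite{BDSK}. To our knowledge the general case is new.

For $W$-algebras, the Lie algebra $\fa$ is a version of the vacuum preserving algebra of Bowcock and Watts \cite{BW}, which was identified with $\g$ in \cite{BW,FOT}. The guiding analogy for \eqref{Eq:intro} is that a transitive Lie algebroid over a contractible base has the cohomology of its isotropy Lie algebra, cf.~\cite{Ma}. Our homotopy operator is a nonlinear version of those in \cite{DSK,FV}.

\subsection*{Relating the two cases}
For an arbitrary dPVA structure on $\cR_\ell$, we show that a class killed by \eqref{Eq:trace} has a representative whose coefficients vanish to order greater than $N-n$ at $u=0$. For weighted non-degenerate brackets it follows that \eqref{Eq:trace} is injective when $N\geq n+1$. This bound does not depend on the bracket. Moreover, the isotropy algebra of $\cV_N$ is $\mathfrak{gl}_N(\fa)$. The argument uses the cycles of elementary matrices familiar from the theorem of Loday--Quillen and Tsygan \cite{LQ,Ts}. Related stable results on traces are due to Procesi \cite{Pr} and, for differential graded algebras, to Berest and Ramadoss \cite{BR}.

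\subsection*{Outline of the paper}
In Section \ref{Sec:setup}, we state the facts that we use about the complexes. In Section \ref{Sec:main}, we define the isotropy algebra and prove \eqref{Eq:intro} together with its commutative version. In Section \ref{Sec:rep}, we study the trace maps. In Section \ref{Sec:exa}, we carry out the computations announced above.

\section{Set up and preliminary results}\label{Sec:setup}

The field $\kk$ is algebraically closed of characteristic zero. We let $\cR_\ell=\kk\langle u_i^{(p)}\rangle$ and $R_\ell=\kk[u_i^{(p)}]$, where $1\leq i\leq\ell$, $p\geq0$ and $\partial u_i^{(p)}=u_i^{(p+1)}$. The homomorphism to $\kk$ that kills all $u_i^{(p)}$ is denoted by $\varepsilon$. The axioms of dPVA and PVA are those of \cite[\S9.1, \S8.1]{FV}. We use Sweedler's notation $C=C'\otimes C''$, and $(|_{x=\partial}h)$ means that the powers of $x$ act on $h$ as powers of $\partial$.

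\begin{convention}
In Sections \ref{Sec:setup} and \ref{Sec:main}, $\cV$ is either $\cR_\ell$ with a dPVA structure (the \emph{double case}) or $R_\ell$ with a PVA structure (the \emph{commutative case}). We put $H_{ji}(\lambda)=\ldb u_i{}_\lambda u_j\rdb$, respectively $H_{ji}(\lambda)=\{u_i{}_\lambda u_j\}$.
\end{convention}

\subsection{The complexes}
We use the following two facts. See \cite[\S\S9.3--9.5, 10.6, 11.2, 11.4]{FV} for the double case, and \cite{DSK,BDSHKV} or \cite[Ch.~8]{FV} for the commutative case.

\smallskip
\noindent\textbf{(F1)} A basic $n$-cochain $X\in\tG^n=\tG^n(\cV)$ is a map $\cV^{\otimes n}\to\cV^{\otimes(n+1)}[\lambda_1,\dots,\lambda_n]$ satisfying sesquilinearity and Leibniz rules. It is determined by its values on the generators $u_i$, and these are arbitrary. In the commutative case the values lie in $\cV[\lambda_1,\dots,\lambda_n]$ and are subject only to skewsymmetry. The space $\tG=\bigoplus_n\tG^n$ is a graded algebra under concatenation, respectively the exterior product. It has an even derivation $\partial$, acting on values as $\lambda_1+\dots+\lambda_n+\partial$. The basic differential $\delta$ is an odd derivation with $\delta^2=0$ and $\delta\partial=\partial\delta$. For $g\in\cV=\tG^0$ and $X\in\tG^1$,
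\begin{equation}\label{Eq:delta}
\begin{aligned}
(\delta g)_\lambda(a)&=\ldb a_\lambda g\rdb,\\
(\delta X)_{\lambda,\mu}(a,b)&=\ldb a_\lambda X_\mu(b)\rdb_L-\ldb b_\mu X_\lambda(a)\rdb_R-X^{(1)}_{\lambda+\mu}(\ldb a_\lambda b\rdb),
\end{aligned}
\end{equation}
where $X^{(1)}_\nu(g\otimes h)=X_{\nu+x}(g)'\otimes(|_{x=\partial}h)\otimes X_{\nu+x}(g)''$. In the commutative case, read single brackets and $X^{(1)}=X$.

\smallskip
\noindent\textbf{(F2)} Put $\oG=\tG/[\tG,\tG]$ and $\Gamma=\oG/\partial\oG$, with graded commutators. (So $\oG=\tG$ in the commutative case.) Up to a nonzero scalar in each degree, the following map $\operatorname{P}_n$ is an isomorphism from $(\Gamma,\delta)$ to the variational complex. It is the identity for $n=0$. For $n\geq1$ in the double case, multiply the first tensor factor on the left by the last one, take the signed average over cyclic rotations, and put $\lambda_n=-\lambda_1-\dots-\lambda_{n-1}-\partial$. In the commutative case, perform only the last step. Thus $\coH(\Gamma)$ is $\dPVH(\cV)$, respectively $\PVH(\cV)$.

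\subsection{Cochains as words}
Define $\theta_i\in\tG^1$ by $(\theta_i)_\lambda(u_j)=\delta_{ij}1\otimes1$ (respectively $\delta_{ij}$), and let $\theta_i^{(p)}=\partial^p\theta_i$. Let $U$ be the span of the $u_i^{(p)}$ and $\Theta$ the span of the $\theta_i^{(p)}$. The cochain $g_0\theta_{i_1}^{(p_1)}g_1\cdots\theta_{i_n}^{(p_n)}g_n$ takes the value $g_0\otimes\dots\otimes g_n\,\lambda_1^{p_1}\cdots\lambda_n^{p_n}$ on $(u_{i_1},\dots,u_{i_n})$, and it vanishes on all other tuples of generators. Hence, by (F1), $\tG$ is the free associative algebra on $U\oplus\Theta$. In the commutative case it is likewise the free graded commutative algebra on $U\oplus\Theta$. Writing $H_{ji}(\lambda)=\sum_pH_{ji;p}\lambda^p$, we get from \eqref{Eq:delta}
\begin{equation}\label{Eq:letters}
\delta u_j=\sum_{i,p}H_{ji;p}'\,\theta_i^{(p)}H_{ji;p}'',\qquad
(\delta\theta_k)_{\lambda,\mu}(u_i,u_j)=-(\theta_k)^{(1)}_{\lambda+\mu}\big(H_{ji}(\lambda)\big).
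\end{equation}
In the commutative case the first formula reads $\delta u_j=\sum H_{ji;p}\theta_i^{(p)}$.

We call the $u_i^{(p)},\theta_i^{(p)}$ \emph{letters}, and their products \emph{words}. The \emph{length} of a word is its number of letters. We write $F^m$ for the span of the words of length at least $m$ in $\tG$, $\oG$ or $\Gamma$. The derivation $\partial$ preserves length. The differential $\delta$ does not decrease it, because it sends each letter to an element of positive degree. In particular, $\oG=\kk\oplus F^1\oG$ and $\Gamma=\kk\oplus F^1\Gamma$ as complexes.

\begin{lemma}\label{Lem:inj}
The map $\partial$ is injective on $F^1\oG$.
\end{lemma}
\begin{proof}
For $m\geq1$, the space $(U\oplus\Theta)^{\otimes m}$ is a free $\kk[\partial_1,\dots,\partial_m]$-module, so $\partial_1+\dots+\partial_m$ is injective on it. The part of $\oG$ of length $m$ is its space of coinvariants under a signed action of $\mathbb Z/m$ or $S_m$. Taking coinvariants is exact in characteristic zero.
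\end{proof}

\section{The isotropy algebra and computation of the cohomology}\label{Sec:main}

\subsection{Definitions}
Define $H^0_{ji}(\lambda)\in\kk[\lambda]$ and $c_{ij}^k(\lambda,\partial)\in\kk[\lambda,\partial]$ by
\begin{equation}\label{Eq:lin}
(\Id\otimes\varepsilon)H_{ji}(\lambda)=H^0_{ji}(\lambda)+\sum_kc_{ij}^k(\lambda,\partial)u_k+(\text{terms of length}\geq2).
\end{equation}
In the commutative case, omit $\Id\otimes\varepsilon$.

\begin{definition}\label{Def:iso}
The \emph{isotropy algebra} of $\cV$ is the space
\[
\fa=\Big\{\xi\in\kk[[t]]^\ell\ \Big|\ \sum_iH^0_{ji}(\partial_t)\xi_i=0\text{ for all }j\Big\},
\]
with the operator $D=\partial_t$ and the product
\begin{equation}\label{Eq:prod}
(\xi*\eta)_k=\sum_{i,j}c_{ij}^k(\partial_s,-\partial_s-\partial_t)\,\xi_i(s)\eta_j(t)\Big|_{s=t}.
\end{equation}
\end{definition}

By the Smith normal form, $\fa$ is finite-dimensional if and only if $\det H^0\neq0$, and then $\dim\fa=\deg\det H^0(\lambda)$. In that situation, Lemma \ref{Lem:quot} below shows that $\fa$ is an associative algebra (not necessarily unital) in the double case and a Lie algebra in the commutative case, and that $D$ is a derivation.

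Let $C(\fa)$ be the tensor algebra, respectively the exterior algebra, of $\fa^*$. It carries an odd and an even derivation, given on $y\in\fa^*$ by
\begin{equation}\label{Eq:Ca}
(\delta y)(\xi,\eta)=-y(\xi*\eta),\qquad Dy=y\circ D .
\end{equation}
Its cohomology $\coH(\fa;\kk)$ is the Hochschild, respectively Lie algebra, cohomology with trivial coefficients. Let $\sH(\fa)$ be the cohomology of $C(\fa)/[C(\fa),C(\fa)]$. In the double case the differential of $C(\fa)$ is $-b'$, and signed summation over cyclic rotations identifies the quotient in positive degrees with Connes' complex of cyclic cochains \cite[\S2.1, \S2.4]{Lo}. Hence $\sH^0(\fa)=\kk$ and, for $n\geq1$,
\[
\sH^n(\fa)=\begin{cases}\HC^{n-1}(\fa)&\text{in the double case,}\\ \coH^n(\fa;\kk)&\text{in the commutative case.}\end{cases}
\]

\begin{definition}\label{Def:wnd}
A \emph{system of weights} consists of integers $\Delta_1,\dots,\Delta_\ell>0$, $\kappa\geq0$ and $\omega$. It gives $u_i^{(p)}$ the weight $\Delta_i+p\kappa$ and $\lambda$ the weight $\kappa$. We call $\cV$ \emph{homogeneous} if, for some system of weights, all terms of each $H_{ji}(\lambda)$ have weight $\Delta_i+\Delta_j-\omega$. We call $\cV$ \emph{weighted non-degenerate} if, for some system of weights,
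\begin{enumerate}[(a)]
\item all terms of each $H_{ji}(\lambda)$ have weight at most $\Delta_i+\Delta_j-\omega$;
\item $\det S(\lambda)\neq0$, where $S_{ji}(\lambda)$ is the part of $H^0_{ji}(\lambda)$ of weight $\Delta_i+\Delta_j-\omega$.
\end{enumerate}
\end{definition}

Under (a), $\det S$ is the part of $\det H^0$ of weight $\sum_i(2\Delta_i-\omega)$. So (b) implies $\det H^0\neq0$.

\begin{example}\label{Exa:wnd}
The following dPVA are weighted non-degenerate, and so are their commutative analogues.
\begin{enumerate}[(1)]
\item Those with a constant bracket such that $\det H^0\neq0$. Take $\Delta_i=1$, $\kappa=0$, $\omega=2$.
\item Those with $H_{ji}(\lambda)=K_{ji}(1\otimes1)\lambda^M+\cdots$, where $\det K\neq0$ and, in each remaining term, the power of $\lambda$ plus the total number of derivatives is less than $M$. Take $\Delta_i=1$, $\kappa$ larger than the length of all terms, and $\omega=2-M\kappa$.
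\item The homogeneous ones with $\det H^0\neq0$. Here $S=H^0$.
\end{enumerate}
\end{example}

\subsection{Main statement}

\begin{theorem}\label{Thm:main}
Let $\cV$ be a weighted non-degenerate dPVA or PVA, with isotropy algebra $(\fa,D)$. Let $n\geq0$.
\begin{enumerate}[(1)]
\item The basic cohomology $\coH(\tG)$ is isomorphic to $\coH(\fa;\kk)$ as a graded algebra.
\item The variational cohomology fits in an exact sequence
\[
0\to\coker\big(D|_{\sH^n(\fa)}\big)\to\coH^n(\Gamma)\to\ker\big(D|_{\sH^{n+1}(\fa)}\big)\to0 .
\]
In particular, $\dim\coH^n(\Gamma)\leq d^n+d^{n+1}$ for $d=\deg\det H^0(\lambda)$.
\item Every cocycle in $F^{n+2}\Gamma^n$ is a coboundary.
\end{enumerate}
\end{theorem}

Part (3) says that a variational cocycle is trivial as soon as its values on the generators have no constant and no linear terms.

\subsection{Preparation}
Let $J\subset\tG$ be the two-sided ideal generated by $U$ and $\delta U$, and let $\overline J$ be its image in $\oG$. Both are stable under $\delta$ and $\partial$.

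\begin{lemma}\label{Lem:quot}
Assume $\det H^0\neq0$. Then $\fa$ is closed under \eqref{Eq:prod}. It is an associative algebra, respectively a Lie algebra, with derivation $D$, and $(\tG/J,\delta,\partial)\simeq(C(\fa),\delta,D)$.
\end{lemma}
\begin{proof}
Modulo the ideal $(U)$, the first formula in \eqref{Eq:letters} gives
$\delta u_j^{(p)}\equiv\partial^p\sum_iH^0_{ji}(\partial)\theta_i$.
Let $\Theta_0\subset\Theta$ be the span of these elements. Then $\tG/J$ is the tensor, respectively exterior, algebra of $\Theta/\Theta_0$. Identify $\Theta^*$ with $\kk[[t]]^\ell$ by $\theta_i^{(p)}(\xi)=(\partial_t^p\xi_i)(0)$. The transpose of $\partial$ is $\partial_t$, and the annihilator of $\Theta_0$ is $\fa$. Since $\fa$ is finite-dimensional, $\Theta/\Theta_0=\fa^*$.

Next, apply $\varepsilon$ to all tensor factors in the second formula of \eqref{Eq:letters}. We have $\varepsilon\partial=0$ and $(\theta_k)_\nu(u_k^{(p)})=(-\nu)^p\,1\otimes1$. By the Leibniz rule, only the linear terms of \eqref{Eq:lin} contribute, and the result is $-c_{ij}^k(\lambda,-\lambda-\mu)$. Hence, for $y=\theta_k$, the class of $\delta y$ modulo $(U)$ is the bilinear form $(\xi,\eta)\mapsto-y(\xi*\eta)$ on $\kk[[t]]^\ell$. This extends to all $y\in\Theta$, because $\delta$ commutes with $\partial$ and $\partial_t$ is a derivation of \eqref{Eq:prod}.

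If $y\in\Theta_0$, then $y\in J$, so $\delta y\in J$ and the form vanishes on $\fa\times\fa$. Thus $\fa*\fa\subset\fa$, and the induced derivations are those of \eqref{Eq:Ca}. In the double case, the identity $\delta^2=0$ on $\fa^*$ is the associativity of $*$. In the commutative case, the forms $\delta y$ are skewsymmetric and $\delta^2=0$ is the Jacobi identity.
\end{proof}

For the rest of the proof, $\cV$ is weighted non-degenerate. Give $\theta_i^{(p)}$ the weight $\omega-\Delta_i+p\kappa$, and let $\tG^n_{\leq r}$ be the span of the words of degree $n$ and weight at most $r$. A word of degree $n$ and length $m$ has weight at least $n\min_i(\omega-\Delta_i)+m-n$. Therefore
\begin{equation}\label{Eq:finite}
\text{only finitely many pairs (weight, length) occur in }\tG^n_{\leq r}.
\end{equation}
Moreover, $\delta(\tG^n_{\leq r})\subset\tG^{n+1}_{\leq r}$. Indeed, by \eqref{Eq:letters} and condition (a), the words of $\delta u_j$ have weight at most $(\Delta_i+\Delta_j-\omega)+(\omega-\Delta_i)=\Delta_j$. The map $(\theta_k)_{\lambda+\mu}$ lowers weights by $\Delta_k$ if $\lambda$ and $\mu$ have weight $\kappa$. So the words of $\delta\theta_k$ have weight at most
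\[
(\Delta_i+\Delta_j-\omega-\Delta_k)+(\omega-\Delta_i)+(\omega-\Delta_j)=\omega-\Delta_k .
\]

Define $\mathsf s:U\to\Theta$ by $\mathsf s(u_j^{(p)})=\partial^p\sum_iS_{ji}(\partial)\theta_i$. This map preserves weights, and it is injective by (b). Choose a weight-graded subspace $Y$ with $\Theta=\mathsf s(U)\oplus Y$. Let $\Phi$ be the algebra endomorphism of $\tG$ given by
\[
\Phi(v)=v,\qquad\Phi(\mathsf s(v))=\delta v,\qquad\Phi(y)=y\qquad(v\in U,\ y\in Y).
\]

\begin{lemma}\label{Lem:free}
The map $\Phi$ is bijective on each $\tG^n_{\leq r}$. Hence $\tG$ is freely generated by $U\oplus\delta U\oplus Y$, and $\delta$ is injective on $U$.
\end{lemma}
\begin{proof}
Say that a word is \emph{lower} than another one of the same degree if it has smaller weight, or the same weight and greater length. For $v=u_j^{(p)}$, the words of $\delta v$ that have length one and the weight of $v$ add up to $\mathsf s(v)$. So, for every letter $x$, the element $\Phi(x)-x$ is a combination of words lower than $x$. By multiplicativity, the same holds for every word $x$. By \eqref{Eq:finite}, $\Phi-\Id$ is nilpotent on $\tG^n_{\leq r}$.
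\end{proof}

\begin{proposition}\label{Pr:acyclic}
The complexes $J$ and $\overline J$ are acyclic.
\end{proposition}
\begin{proof}
By Lemma \ref{Lem:free}, there is an odd derivation $\iota$ of $\tG$ of degree $-1$ with
\[
\iota(\delta v)=v,\qquad\iota(v)=0,\qquad\iota(y)=0\qquad(v\in U,\ y\in Y).
\]
Its image lies in $J$. It does not increase weights, because $\Phi^{-1}\iota\Phi$ preserves them. The even derivation $E=\delta\iota+\iota\delta$ therefore commutes with $\delta$ and preserves $J\cap\tG^n_{\leq r}$. It is the identity on $U\oplus\delta U$, and $E(Y)=\iota\delta(Y)\subset J$.

The power $J^m$ is spanned by the monomials in $U\oplus\delta U\oplus Y$ with at least $m$ factors from $U\oplus\delta U$. Hence
\[
(E-m)J^m\subset J^{m+1},\qquad m\geq1 .
\]
Since $J^m\subset F^m\tG$, \eqref{Eq:finite} gives an $m$ such that $J^{m+1}\cap\tG^n_{\leq r}=0$. Then $(E-1)\cdots(E-m)$ vanishes on $J\cap\tG^n_{\leq r}$. This polynomial in $E$ has nonzero constant term, so there is a polynomial $\phi$ with $E\phi(E)=\Id$ on that space. For $X\in J\cap\tG^n_{\leq r}$ we obtain
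\[
X=\delta\big(\iota\phi(E)X\big)+\iota\phi(E)\,\delta X .
\]
Thus every cocycle of $J$ is a coboundary in $J$. The derivations $\iota$ and $E$ preserve $[\tG,\tG]$, so the same identity holds in $\overline J$, with the same conclusion.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}}
By Lemma \ref{Lem:quot} and Proposition \ref{Pr:acyclic}, the projections
\[
\tG\to C(\fa),\qquad\oG\to C(\fa)/[C(\fa),C(\fa)]
\]
are quasi-isomorphisms that intertwine $\partial$ and $D$. The first one gives (1). The second one gives $\coH^0(F^1\oG)=0$ and $\coH^n(F^1\oG)\simeq\sH^n(\fa)$ for $n\geq1$. By Lemma \ref{Lem:inj}, the sequence of complexes
\[
0\to F^1\oG\xrightarrow{\ \partial\ }F^1\oG\to F^1\Gamma\to0
\]
is exact. Its long exact sequence gives (2) for $n\geq1$. For $n=0$ it gives $\coH^0(F^1\Gamma)\simeq\ker(D|_{\sH^1(\fa)})$, and the summand $\kk$ of $\Gamma$ is the remaining term in (2).

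For (3), lift the cocycle to $X\in F^{n+2}\oG^n$. Since $\partial$ preserves length, $\delta X=\partial X_1$ for some $X_1\in F^{n+2}\oG^{n+1}$. By Lemma \ref{Lem:inj}, $\delta X_1=0$. A word of length at least $n+2$ and degree at most $n+1$ contains a letter from $U$, so $X,X_1\in\overline J$. By Proposition \ref{Pr:acyclic}, $X_1=\delta Z$ with $Z\in\overline J$. Then $X-\partial Z$ is a cocycle of $\overline J$, hence a coboundary. It has the same image in $\Gamma$ as $X$. \qed

\begin{remark}
The condition $\Delta_i>0$ cannot be weakened to $\Delta_i\geq0$, at least in the commutative case. Take the PVA on two generators $a,b$ with
\[
\{a_\lambda a\}=0,\qquad\{b_\lambda a\}=\lambda+a',\qquad\{b_\lambda b\}=(\partial+2\lambda)b .
\]
Conditions (a) and (b) hold for $\Delta_a=0$, $\Delta_b=2$, $\kappa=\omega=1$. The Lie algebra $\fa$ is abelian of dimension $2$ and $D=0$, so part (2) would give $\dim\PVH^0=3$. However, a Casimir element $\int h$ satisfies $(\partial+a')\frac{\delta h}{\delta b}=0$. Looking at the terms of greatest length, we get $\frac{\delta h}{\delta b}=0$. Then $(\partial-a')\frac{\delta h}{\delta a}=0$, so $\frac{\delta h}{\delta a}=0$ as well. Thus $\PVH^0=\kk$.
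\end{remark}

\section{Variational cohomology and representation spaces}\label{Sec:rep}

In this section $\cV=\cR_\ell$ carries an arbitrary dPVA structure. The algebra $\cV_N$ consists of commutative differential polynomials in the entries $u_{i,ab}$ of $\ell$ generic $N\times N$ matrices. We write
$(g_1\otimes\dots\otimes g_n)_{a_1b_1,\dots,a_nb_n}=(g_1)_{a_1b_1}\cdots(g_n)_{a_nb_n}$.
The PVA structure of $\cV_N$ is given by \cite{DSKV15}
\begin{equation}\label{Eq:VN}
\{u_{i,ab}{}_\lambda u_{j,cd}\}=H_{ji}(\lambda)_{cb,ad}.
\end{equation}
The map \eqref{Eq:trace} comes from the following map on cochains \cite[\S\S13.3--13.4]{FV}. In degree $0$ it is the matrix trace. For an $n$-fold $\lambda$-bracket $Q$, the value of $\tr(Q)$ on $(u_{i_1,a_1b_1},\dots,u_{i_n,a_nb_n})$ is
\begin{equation}\label{Eq:trQ}
\sum_{\tau\in S_{n-1}}\sgn(\tau)\,Q_{\lambda_{\tau(1)},\dots,\lambda_{\tau(n-1)}}(u_{i_{\tau(1)}},\dots,u_{i_{\tau(n-1)}},u_{i_n})_{a_nb_{\tau(1)},\,a_{\tau(1)}b_{\tau(2)},\dots,a_{\tau(n-1)}b_n}.
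\end{equation}

\subsection{Main statement}

\begin{theorem}\label{Thm:rep}
Let $n\geq0$ and $N\geq1$.
\begin{enumerate}[(1)]
\item Every class in the kernel of $\tr:\dPVH^n(\cV)\to\PVH^n(\cV_N)$ has a representative in $F^{N+1}\Gamma^n$.
\item If $\cV$ is homogeneous, every nonzero class in $\dPVH^n(\cV)$ has nonzero trace for all sufficiently large $N$.
\item If $\cV$ is weighted non-degenerate, then $\tr:\dPVH^n(\cV)\to\PVH^n(\cV_N)$ is injective for all $N\geq n+1$.
\item If $\cV$ is weighted non-degenerate with isotropy algebra $(\fa,D)$, then $\cV_N$ is weighted non-degenerate with isotropy algebra $(\mathfrak{gl}_N(\fa),D)$.
\end{enumerate}
\end{theorem}

Here $\mathfrak{gl}_N(\fa)$ is $\Mat_N(\kk)\otimes\fa$ with the commutator, and $D$ acts on the entries. By part (4), Theorem \ref{Thm:main} computes $\PVH(\cV_N)$ for every $N$.

\subsection{Preparation}
Define $\theta_{i,ab}\in\tG^1(\cV_N)$ by $(\theta_{i,ab})_\lambda(u_{j,cd})=\delta_{ij}\delta_{ad}\delta_{bc}$. Then $\tG(\cV_N)$ is the free graded commutative algebra on the $x_{ab}$, where $x$ runs over the letters of $\tG(\cV)$. Let $\rho:\tG(\cV)\to\Mat_N(\tG(\cV_N))$ be the algebra homomorphism with $\rho(x)_{ab}=x_{ab}$, and put $\Tr Z=\sum_a\rho(Z)_{aa}$. The map $\Tr$ kills graded commutators.

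\begin{lemma}\label{Lem:rho}
The map $\rho$ commutes with $\partial$ and $\delta$. Under the identifications \textup{(F2)}, the induced map $\Tr:\Gamma^n(\cV)\to\Gamma^n(\cV_N)$ is a nonzero multiple of $\tr$.
\end{lemma}
\begin{proof}
Let $Z\in\tG^n(\cV)$. The value of $\rho(Z)_{cd}$ on $(u_{i_1,a_1b_1},\dots,u_{i_n,a_nb_n})$ is
\begin{equation}\label{Eq:rhoZ}
\sum_{\tau\in S_n}\sgn(\tau)\,Z_{\lambda_{\tau(1)},\dots,\lambda_{\tau(n)}}(u_{i_{\tau(1)}},\dots,u_{i_{\tau(n)}})_{cb_{\tau(1)},\,a_{\tau(1)}b_{\tau(2)},\dots,a_{\tau(n)}d}\,,
\end{equation}
as one sees by expanding the matrix product when $Z$ is a word. Set $c=d$, sum over $c$, and write each $\tau$ as an element of $S_{n-1}$ composed with a cyclic rotation. After the substitution for $\lambda_n$, the sum over rotations produces $n\operatorname{P}_n(Z)$, and the sum over $S_{n-1}$ is \eqref{Eq:trQ}. This proves the second claim for $n\geq1$. For $n=0$ it holds by definition.

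It is clear that $\rho$ commutes with $\partial$, so it suffices to check $\rho\delta=\delta\rho$ on $u_j$ and $\theta_k$. On $u_j$, this follows from \eqref{Eq:VN} and \eqref{Eq:rhoZ}. For $\theta_k$, note first that
\[
(\theta_{k,cd})_\nu(g_{ab})=(\theta_k)_\nu(g)_{cb,ad},\qquad g\in\cV .
\]
Indeed, both sides agree on the generators and obey the same sesquilinearity and Leibniz rules. Write $H_{ji}(\lambda)=g\otimes h$. By \eqref{Eq:letters}, \eqref{Eq:VN} and the Leibniz rule,
\begin{align*}
(\delta\theta_{k,cd})_{\lambda,\mu}&(u_{i,ab},u_{j,a'b'})=-(\theta_{k,cd})_{\lambda+\mu}(g_{a'b}h_{ab'})\\
&=-(\theta_k)^{(1)}_{\lambda+\mu}(g\otimes h)_{cb,ab',a'd}-(\theta_k)^{(1)}_{\lambda+\mu}(h\otimes g)_{cb',a'b,ad}.
\end{align*}
Skewsymmetry gives $h\otimes g=-|_{x=\partial}H_{ij}(-\lambda-x)$, and $(\theta_k)^{(1)}_\nu\circ\partial=-\nu(\theta_k)^{(1)}_\nu$. So the last line equals
\[
(\delta\theta_k)_{\lambda,\mu}(u_i,u_j)_{cb,ab',a'd}-(\delta\theta_k)_{\mu,\lambda}(u_j,u_i)_{cb',a'b,ad}.
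\]
This is \eqref{Eq:rhoZ} for $Z=\delta\theta_k$.
\end{proof}

\begin{lemma}\label{Lem:retract}
There is a linear map $\mathsf R:\tG(\cV_N)\to\oG(\cV)/F^{N+1}$ that commutes with $\delta$ and $\partial$, and such that $\mathsf R\circ\Tr$ is the canonical projection.
\end{lemma}
\begin{proof}
View a monomial as a directed graph on $\{1,\dots,N\}$, with an edge $a\to b$ for each factor $x_{ab}$. Call it a \emph{circuit} if its edges form one oriented cycle through distinct vertices. Define $\mathsf R(1)=1/N$ and
\[
\mathsf R(x^1_{a_1a_2}x^2_{a_2a_3}\cdots x^m_{a_ma_1})=\frac{(N-m)!}{N!}\,x^1x^2\cdots x^m\qquad(a_1,\dots,a_m\text{ distinct}).
\]
Let $\mathsf R$ vanish on all other monomials that are not circuits. The factors of a circuit can be put in the displayed order in a way that is unique up to rotation, and a rotation produces the same sign on both sides. So $\mathsf R$ is well defined. The sum $\Tr(x^1\cdots x^m)$ contains $N!/(N-m)!$ circuits if $1\leq m\leq N$, and none if $m>N$. This proves the last claim.

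By Lemma \ref{Lem:rho}, $\delta x_{ab}=\rho(\delta x)_{ab}$. Thus $\delta$ acts on a monomial with $m$ factors by replacing one edge $x_{ab}$ with a path $y^1_{ac_1}y^2_{c_1c_2}\cdots y^q_{c_{q-1}b}$, where $y^1\cdots y^q$ is a word of $\delta x$ and we sum over the $c_s$. Here $q\geq1$. The result is a circuit exactly when the original monomial is a circuit and $c_1,\dots,c_{q-1}$ are distinct vertices not on it. If $m+q-1>N$, there is no such choice, and the corresponding word lies in $F^{N+1}$. Otherwise there are $(N-m)!/(N-m-q+1)!$ choices, and
\[
\frac{(N-m)!}{(N-m-q+1)!}\cdot\frac{(N-m-q+1)!}{N!}=\frac{(N-m)!}{N!}.
\]
For a circuit written in the displayed order, the Leibniz rule produces the same signs on both sides. Hence $\mathsf R\delta=\delta\mathsf R$. The same argument with $q=1$ gives $\mathsf R\partial=\partial\mathsf R$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:rep}}
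(1) By Lemma \ref{Lem:retract}, $\mathsf R$ induces a morphism of complexes $\Gamma(\cV_N)\to\Gamma(\cV)/F^{N+1}$. Let $X\in\Gamma^n(\cV)$ be a cocycle with $\Tr X=\delta Z$, and lift $\mathsf R(Z)$ to $Z_1\in\Gamma^{n-1}(\cV)$. Then $X-\delta Z_1\in F^{N+1}\Gamma^n$.

(2) In the homogeneous case $\delta$ preserves weights, so $\Gamma$ is the direct sum of its weight components as a complex. Let $X$ be a cocycle whose components have weight at most $r$. By \eqref{Eq:finite}, $F^{N+1}\Gamma^n$ has no component of weight at most $r$ when $N$ is large. If $X-\delta Z_1\in F^{N+1}\Gamma^n$ for such an $N$, then projecting to the weights at most $r$ shows that $X$ is a coboundary.

(3) If $N\geq n+1$, then $F^{N+1}\subset F^{n+2}$. Apply (1) and Theorem \ref{Thm:main}(3).

(4) Give $u_{i,ab}$ the weight $\Delta_i$. By \eqref{Eq:VN}, condition (a) holds for $\cV_N$. Its matrix in condition (b) is the Kronecker product of $S(\lambda)$ with a permutation matrix, so (b) holds too. By Lemma \ref{Lem:rho}, the ideal $J$ of $\cV_N$ is generated by the entries of $\rho(U)$ and $\rho(\delta U)$. The quotient is the exterior algebra on the $y_{ab}$ with $y\in\fa^*$. If $\delta y=y'\otimes y''$ in $C(\fa)$, then $\delta y_{ab}=\sum_cy'_{ac}y''_{cb}$ and $\partial y_{ab}=(Dy)_{ab}$. These are the formulas \eqref{Eq:Ca} for $\mathfrak{gl}_N(\fa)$, and we conclude by Lemma \ref{Lem:quot}. \qed

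\medskip
Part (2) has a consequence for the completed double Poisson cohomology of \cite[Ch.~4]{FV}.

\begin{corollary}
Let $\cA=\kk\langle u_1,\dots,u_\ell\rangle$ carry a double Poisson bracket that is homogeneous for some positive weights, for instance a linear or a quadratic one. Then each nonzero class in $\widehat{\operatorname{dPH}}{}^n(\cA)$ has nonzero image in the Poisson cohomology of $\cA_N$ for all sufficiently large $N$.
\end{corollary}
\begin{proof}
The jet algebra $J_\infty\cA=\cR_\ell$ is a homogeneous dPVA. By \cite[\S\S15.2--15.3]{FV}, the map $\widehat{\operatorname{dPH}}(\cA)\to\dPVH(J_\infty\cA)$ is injective and compatible with the trace maps. Apply Theorem \ref{Thm:rep}(2).
\end{proof}

\section{Computations of variational cohomologies}\label{Sec:exa}

We use some standard facts from \cite{Lo}. Inner derivations act by zero on cyclic cohomology and on Lie algebra cohomology. For a product $\cA$ of $s$ matrix algebras, $\HC^n(\cA)$ has dimension $s$ for even $n\geq0$ and vanishes for odd $n\geq1$.

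\subsection{Constant $2$-fold $\lambda$-brackets}
Let $H_{ji}(\lambda)=H^0_{ji}(\lambda)\,1\otimes1$ with $\det H^0\neq0$. Let $(\lambda-\alpha_s)^{M_s}$ be the elementary divisors of $H^0(\lambda)$. We use formal symbols $e^\alpha$, $\alpha\in\kk$, with $e^\alpha e^\beta=e^{\alpha+\beta}$, and put
\[
\chi_n=\frac1n\sum_{d\mid n}(-1)^{n-n/d}\varphi(d)\Big(\sum_se^{d\alpha_s}\,\frac{q^{dM_s}-q^{-dM_s}}{q^d-q^{-d}}\Big)^{n/d},\qquad n\geq1,
\]
where $\varphi$ is Euler's function. Let $k_n$ be the sum of the coefficients of $e^0q^0$ and $e^0q^1$ in $\chi_n$, and let $k_0=1$.

\begin{theorem}\label{Thm:const}
We have $\dim\dPVH^n(\cV)=k_n+k_{n+1}$ for all $n\geq0$.
\end{theorem}
\begin{proof}
Theorem \ref{Thm:main} applies by Example \ref{Exa:wnd}(1). Since the spaces are finite-dimensional, it suffices to show that $k_n=\dim\ker(D|_{\sH^n(\fa)})$ for $n\geq1$. The product of $\fa$ is zero, so $\sH^n(\fa)$ is the space of coinvariants of $(\fa^*)^{\otimes n}$ under signed rotations.

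As a $\kk[D]$-module, $\fa^*\simeq\bigoplus_s\kk[D]/(D-\alpha_s)^{M_s}$. Let $D=D_{\rm ss}+e$ be the Jordan decomposition. Following the idea of \cite[\S12.2]{FV}, complete $e$ to an $\mathfrak{sl}_2$-triple that acts irreducibly on each summand. This triple commutes with $D_{\rm ss}$. The character of $\fa^*$ is the expression in parentheses for $d=1$. There are $\varphi(d)$ rotations of order $d$. Each has $n/d$ cycles of length $d$ and sign $(-1)^{n-n/d}$. Averaging over the rotations shows that $\chi_n$ is the character of $\sH^n(\fa)$.

The kernel of $D$ is the kernel of $e$ on $\ker D_{\rm ss}$. Its dimension is the number of irreducible summands of $\ker D_{\rm ss}$, which is the sum of the multiplicities of the weights $0$ and $1$.
\end{proof}

\begin{remark}
For the brackets \eqref{Eq:FV}, there are $\ell$ elementary divisors, all equal to $\lambda^M$, and $k_n$ is the number called $\dim\ker\alpha_n$ in \cite[\S12.2]{FV}. For $\ell=1$, the character $\chi_n$ gives the Hilbert--Poincar\'e series left undetermined there. The count at the end of \cite[\S12.2.2]{FV} treats all non-constant multi-indices as having trivial cyclic stabilizer, and so it can fail for composite $n$. For $M=1$, $\ell=2$, $n=6$ it gives $12$, whereas $k_6=\frac16(64-8+8-4)=10$. Indeed, the cyclic words $(\theta_1\theta_1\theta_2)^2$ and $(\theta_1\theta_2\theta_2)^2$ vanish, being squares of odd elements.
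\end{remark}

\subsection{Affine double Poisson vertex algebras}
Let $(\cA,\circ)$ be an associative algebra, not necessarily unital, with basis $u_1,\dots,u_\ell$. Let $(\cdot|\cdot)$ be a non-degenerate symmetric form with $(x\circ y|z)=(x|y\circ z)$. Let $\langle\cdot|\cdot\rangle$ be a skewsymmetric form with $\langle x|y\circ z\rangle+\langle y|z\circ x\rangle+\langle z|x\circ y\rangle=0$. The affine dPVA $\cV(\cA)$ of \cite[\S12.2.3]{FV} is $\cR_\ell$ with
\[
\ldb x_\lambda y\rdb=(x\circ y)\otimes1-1\otimes(y\circ x)+\big(\langle x|y\rangle+(x|y)\lambda\big)1\otimes1,\qquad x,y\in\cA .
\]
Define $D_\cA:\cA\to\cA$ by $(D_\cA x|y)=-\langle x|y\rangle$.

\begin{theorem}\label{Thm:affine}
The dPVA $\cV(\cA)$ is weighted non-degenerate, with isotropy algebra $(\cA,D_\cA)$. In particular, if $D_\cA$ is inner, for instance if $\langle\cdot|\cdot\rangle=0$, then
\[
\dPVH^n(\cV(\cA))\simeq\HC^{n-1}(\cA)\oplus\HC^n(\cA),\qquad n\geq0 .
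\]
\end{theorem}
\begin{proof}
Take $\Delta_i=\kappa=\omega=1$, so that $S_{ji}(\lambda)=(u_i|u_j)\lambda$. Identify $\xi$ with $\sum_i\xi_iu_i\in\cA[[t]]$. The equations defining $\fa$ read $\partial_t\xi=D_\cA\xi$. The $c_{ij}^k$ are the structure constants of $\cA$, so \eqref{Eq:prod} is the pointwise product. Thus $\xi\mapsto\xi(0)$ is the required isomorphism, and Theorem \ref{Thm:main} applies.
\end{proof}

\begin{remark}
For $\cA=\kk$, all spaces $\dPVH^n(\cV(\cA))$ are nonzero, while $\PVH^n(\cV(\cA)_N)=0$ for $n>N^2$. So the bound in Theorem \ref{Thm:rep}(3) has to grow with $n$. We do not claim that $n+1$ is the smallest possible bound.
\end{remark}

\subsection{Adler--Gelfand--Dickey double Poisson vertex algebras}
Fix $m\geq1$, label the generators of $\cR_m$ as $u_0,\dots,u_{m-1}$, and put $u_m=1$. Let $L(z)=\sum_{i=0}^mu_iz^i$ and $L^*(z)=\sum_{i=0}^m(-z-\partial)^iu_i$. By \cite{DSKV15}, the Adler map defines a dPVA structure on $\cR_m$, which we denote by $\mathcal W_m$:
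\begin{align*}
\ldb L(z)_\lambda L(w)\rdb={}&L(z)\otimes(z-w-\lambda-\partial)^{-1}L(w)\\
&-L(w+\lambda+\partial)\otimes(z-w-\lambda-\partial)^{-1}L^*(\lambda-z).
\end{align*}
Here $\partial$ acts on the second tensor factor, and the inverse is expanded for large $z$. This bracket has quadratic terms when $m\geq2$.

\begin{theorem}\label{Thm:AGD}
The dPVA $\mathcal W_m$ is weighted non-degenerate, and its isotropy algebra is $\Mat_m(\kk)$. Hence
\[
\dim\dPVH^0(\mathcal W_m)=2,\qquad\dim\dPVH^n(\mathcal W_m)=1\quad(n\geq1).
\]
\end{theorem}
\begin{proof}
The bracket is homogeneous for $\Delta_i=m-i$ and $\kappa=\omega=1$. All derivations of $\Mat_m(\kk)$ are inner. So, by Example \ref{Exa:wnd}(3) and Theorem \ref{Thm:main}, it suffices to show that $\fa\simeq\Mat_m(\kk)$. We have
\begin{equation}\label{Eq:AGDlin}
(\Id\otimes\varepsilon)\ldb L(z)_\lambda L(w)\rdb=\frac{L(z)w^m-L(w+\lambda)(z-\lambda)^m}{z-w-\lambda}.
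\end{equation}
We work with pseudodifferential operators over $\kk[[t]]$, and use the subscripts $\pm$ for their differential and integral parts. Put $L_0=\partial_t^m$ and $X_\xi=\sum_{i<m}\partial_t^{-i-1}\circ\xi_i$. We claim that, for all $\xi,\eta\in\kk[[t]]^m$,
\begin{align}
\sum_j(H^0(\partial_t)\xi)_j\,\partial_t^j&=(L_0X_\xi)_+L_0-L_0(X_\xi L_0)_+,\label{Eq:AGD1}\\
X_{\xi*\eta}&\equiv Z_-,\qquad Z:=(X_\xi L_0)_-X_\eta-X_\xi(L_0X_\eta)_+,\label{Eq:AGD2}
\end{align}
where $\equiv$ is equality modulo operators of order less than $-m$. Adding such operators to $X_\xi$ or $X_\eta$ affects neither statement.

The coefficients on both sides are linear, respectively bilinear, differential expressions in $\xi,\eta$ with constant coefficients. So it suffices to test the claim on $\xi_i=z^ie^{\lambda t}$ and $\eta_j=w^je^{\mu t}$. Then $X_\xi\equiv e^{\lambda t}(\partial_t+\lambda-z)^{-1}$ and $X_\eta\equiv e^{\mu t}(\partial_t+\mu-w)^{-1}$. Using \eqref{Eq:AGDlin} on the left and partial fractions on the right, both sides of \eqref{Eq:AGD1} become
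\[
e^{\lambda t}\,\frac{z^m\partial_t^m-(\partial_t+\lambda)^m(z-\lambda)^m}{z-\partial_t-\lambda},
\]
and both sides of \eqref{Eq:AGD2} become
\[
\frac{e^{(\lambda+\mu)t}}{z-w-\lambda}\Big(\frac{w^m}{\partial_t+\lambda+\mu-z}-\frac{(z-\lambda)^m}{\partial_t+\mu-w}\Big).
\]
This proves the claim.

Let $P_\xi=(X_\xi L_0)_+$, and let $\mathsf K=\ker L_0$ be the space of polynomials in $t$ of degree less than $m$. By triangularity, $\xi\mapsto P_\xi$ is a bijection onto the differential operators of order less than $m$. For the same reason, restriction to $\mathsf K$ is a bijection from these operators onto $\operatorname{Hom}(\mathsf K,\kk[[t]])$. The operator \eqref{Eq:AGD1} has order less than $m$, and it equals $-L_0P_\xi$ on $\mathsf K$. Thus $\xi\in\fa$ if and only if $P_\xi(\mathsf K)\subset\mathsf K$. So $\xi\mapsto-P_\xi|_{\mathsf K}$ is a linear bijection $\fa\to\operatorname{End}(\mathsf K)$.

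Let $\xi,\eta\in\fa$. By \eqref{Eq:AGD1}, $(L_0X_\eta)_+L_0=L_0P_\eta$. Hence
\[
(ZL_0)_+=\big((X_\xi L_0)_-P_\eta-X_\xi L_0P_\eta\big)_+=-P_\xi P_\eta .
\]
By \eqref{Eq:AGD2}, $P_{\xi*\eta}=(ZL_0)_+-Z_+L_0$, which equals $-P_\xi P_\eta$ on $\mathsf K$. So the bijection is multiplicative.
\end{proof}

\subsection{Classical affine $W$-algebras}
Let $\g$ be a simple Lie algebra with a non-degenerate invariant form $(\cdot|\cdot)$. Let $\{e,h,f\}$ be an $\mathfrak{sl}_2$-triple, possibly zero, and let $\g=\bigoplus_j\g_j$ be the grading by $\frac12\ad h$. Let $V(\g)$ be the affine PVA, with $\{a_\lambda b\}=[a,b]+(a|b)\lambda$. Let $\pi:V(\g)\to V(\g_{\leq1/2})$ be the homomorphism of differential algebras that fixes $\g_{\leq1/2}$ and sends $a\in\g_{\geq1}$ to $(f|a)$. The classical affine $W$-algebra is
\[
\mathcal W(\g,f)=\{g\in V(\g_{\leq1/2})\mid\pi\{a_\lambda g\}=0\text{ for all }a\in\g_{\geq1/2}\},
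\]
with the $\lambda$-bracket $\pi\{\cdot_\lambda\cdot\}$.

We use the following structure theorem \cite{DSKV13,DSKV16}. Fix a basis $q_i\in\g_{-j_i}$ of the centralizer $\g^f$. Then $\mathcal W(\g,f)$ is an algebra of differential polynomials in generators $w_i$ such that $w_i-q_i$ lies in the differential ideal generated by $[e,\g_{\leq-1/2}]$. If $w_i$ has weight $1+j_i$ and $\partial,\lambda$ have weight $1$, then $\{w_i{}_\lambda w_k\}$ has weight $1+j_i+j_k$. Doubling these weights shows that $\mathcal W(\g,f)$ is homogeneous.

\begin{theorem}\label{Thm:W}
The PVA $\mathcal W(\g,f)$ is weighted non-degenerate, with isotropy algebra $(\g,-\ad f)$. Hence
\[
\PVH^n(\mathcal W(\g,f))\simeq\coH^n(\g;\kk)\oplus\coH^{n+1}(\g;\kk),\qquad n\geq0 .
\]
In particular, all its derivations are inner, and its first-order deformations up to equivalence form a one-dimensional space.
\end{theorem}
\begin{proof}
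By Example \ref{Exa:wnd}(3) and Theorem \ref{Thm:main}, it suffices to identify $(\fa,D)$. The last sentence then follows from $\coH^1(\g;\kk)=\coH^2(\g;\kk)=0$ and $\coH^3(\g;\kk)=\kk$.

\emph{Step i: the bracket on the slice.} We derive the known description of the bracket by Dirac reduction, cf.~\cite{Di}. Let $\beta\in\g^e[[t]]$ and $\nabla_\beta=\partial_t+\ad(f+\beta)$. Evaluate differential polynomials at $f+\beta$ by $a^{(p)}\mapsto\partial_t^p(a|f+\beta)$. This evaluation factors through $\pi$. It sends $w_i$ to $(q_i|\beta)$, because $[e,\g]=(\g^e)^\perp$.

Recall that $\g=\g^e\oplus[f,\g]=\g^f\oplus[e,\g]$. Let $T:\g\to[e,\g]$ be zero on $\g^e$ and inverse to $\ad f$ on $[f,\g]$. It raises the grading by $1$, so $T(\partial_t+\ad\beta)$ is nilpotent. Hence, for each $\gamma\in\g[[t]]$, there is a unique $\nu\in[e,\g][[t]]$ with $\gamma+\nabla_\beta\nu\in\g^e[[t]]$, namely
\begin{equation}\label{Eq:nu}
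\nu=-\big(1+T(\partial_t+\ad\beta)\big)^{-1}T\gamma .
\end{equation}
Identify $\xi$ with $\sum_i\xi_iq_i\in\g^f[[t]]$. By \eqref{Eq:nu}, there is a unique $\xi^\beta\in\xi+[e,\g][[t]]$ with $\nabla_\beta\xi^\beta\in\g^e[[t]]$. We claim that
\begin{equation}\label{Eq:Dirac}
\sum_iH_{ji}(\partial_t)\big|_{f+\beta}\,\xi_i=(\nabla_\beta\xi^\beta|q_j).
\end{equation}

Let $\mathsf d_j:\g[[t]]\to\kk[[t]]$ be the Fr\'echet derivative of $w_j$ at $f+\beta$, let $\mathsf d_j^*$ be its formal adjoint, and put $\zeta=\sum_i\mathsf d_i^*\xi_i$. By sesquilinearity and the Leibniz rules, the left-hand side of \eqref{Eq:Dirac} is $\mathsf d_j\nabla_\beta\zeta$. The definition of $\mathcal W(\g,f)$ shows that $\mathsf d_j\nabla_\beta$ vanishes on $\g_{\geq1/2}[[t]]$. Taking adjoints gives $\nabla_\beta\zeta\in\g_{\geq0}[[t]]$. Next, $\mathsf d_j\gamma=(q_j|\gamma)$ for $\gamma\in\g^e[[t]]$. Taking adjoints gives $\zeta\in\xi+[e,\g][[t]]$. By \eqref{Eq:nu} with $\gamma=\nabla_\beta\zeta$, we get $\xi^\beta-\zeta\in\g_{\geq1}[[t]]$. Therefore $\mathsf d_j\nabla_\beta\zeta=\mathsf d_j\nabla_\beta\xi^\beta=(\nabla_\beta\xi^\beta|q_j)$, as claimed.

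\emph{Step ii: the space $\fa$.} Put $\beta=0$ in \eqref{Eq:Dirac}. Since $\g^e$ and $\g^f$ are dual, $\xi\in\fa$ if and only if $\nabla_0\xi^0=0$. Thus $\xi\mapsto\xi^0$ is a bijection from $\fa$ to
\[
\ker\nabla_0=\{\exp(-t\ad f)x\mid x\in\g\}.
\]
Its inverse is the projection to $\g^f[[t]]$ along $[e,\g][[t]]$. Evaluation at $t=0$ identifies the Lie algebra $\ker\nabla_0$ with $\g$, and it takes $\partial_t$ to $-\ad f$.

\emph{Step iii: the product.} Let $\xi,\eta\in\fa$. By \eqref{Eq:Dirac},
\[
\sum_{i,j}\eta_j\,H_{ji}(\partial_t)\big|_{f+\beta}\,\xi_i=(\nabla_\beta\xi^\beta|\eta^\beta).
\]
Compare the terms linear in $\beta$. On the left, integration by parts and \eqref{Eq:prod} give $(\xi*\eta|\beta)+\partial_t(B\beta)$ for a differential operator $B$. On the right, let $\dot\xi$ be the part of $\xi^\beta$ linear in $\beta$; by \eqref{Eq:nu} it is a differential operator applied to $\beta$. Since $\nabla_0\xi^0=\nabla_0\eta^0=0$, we get
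\[
([\beta,\xi^0]|\eta^0)+(\nabla_0\dot\xi|\eta^0)=([\xi^0,\eta^0]|\beta)+\partial_t(\dot\xi|\eta^0).
\]
An operator of the form $\partial_t\circ B'$ that has order zero must vanish. Hence $\xi*\eta-[\xi^0,\eta^0]$ is orthogonal to $\g^e$. So $\xi*\eta$ is the projection of $[\xi^0,\eta^0]\in\ker\nabla_0$ to $\g^f[[t]]$. This means that $(\xi*\eta)^0=[\xi^0,\eta^0]$, and the bijection of Step ii is an isomorphism of Lie algebras.
\end{proof}

\end{document}
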